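\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The largest Hilbert cube in a set without long progressions or large sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30, 11P70; Secondary 11B25, 52A23}
\keywords{Hilbert cube, subset sum, arithmetic progression, sumset, zonotope}

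\begin{document}

\begin{abstract}
Croot, Mao, and Yip bounded the dimension of a Hilbert cube in a set of integers in terms of the length $G$ of its longest arithmetic progression and the size $F$ of the summands in its largest $k$-fold sumset. For cubes with distinct generators, we determine the best bound of this kind up to a constant factor, for each fixed $k$ and all $F,G\geq 2$. The factor is absolute when $F,G\geq k^4$. In particular, we find the optimal $\delta$ in their estimate $\max\{F^\eps,G^{1-\delta}\}$, and show that the value $\delta=1/2$ they asked for is attainable exactly when $\eps\geq 1/3$. The main ingredient is a sharp estimate for how close two of $n$ points in $\R^r$ must be in the norm of the zonotope that the points generate.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set or multiset $A$ in an abelian group, let $\Sigma(A)$ be the set of its subset sums, and let $\Sigma^*(A)$ be the set of its nonempty subset sums. A translate of $\Sigma(A)$ is a \emph{Hilbert cube} of dimension $|A|$. It has \emph{distinct generators} if $A$ is a set.

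Let $k\geq 1$ and $F,G\geq 2$ be integers. We call $S\subseteq\Z$ \emph{$(k,F,G)$-admissible} if
\begin{enumerate}[(1)]
\item $\min_i|B_i|\leq F$ whenever $B_1+\cdots+B_k\subseteq S$, and
\item every arithmetic progression in $S$ has at most $G$ terms.
\end{enumerate}
For $k=1$, the first condition says that $|S|\leq F$. Let $D_k(F,G)$ be the largest size of a set $A\subseteq\N$ such that $\Sigma(A)$ is $(k,F,G)$-admissible. This is the best bound on the dimension of a cube with distinct generators in $S$ that follows from (1) and (2).

\begin{question}\label{q:main}
What is the order of magnitude of $D_k(F,G)$?
\end{question}

Arithmetic progressions in subset sums of sparse sets were studied by Erd\H os--S\'ark\"ozy \cite{ES92}, Schoen \cite{S11}, Dietmann--Elsholtz \cite{DE15}, and Korsky \cite{K26}. The last three papers yield $D_1(F,G)\ll G\log F$. For sets of polynomial density there are the structure theorems of Szemer\'edi--Vu \cite{SV06} and Conlon--Fox--Pham \cite{CFP}, and Carpenter--Defant--Kravitz \cite{CDK} recently described the sets with $|\Sigma(A)|\ll|A|^2$. These structural results concern progressions of bounded rank, with constants that depend on the rank.

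Our starting point is the main theorem of Croot, Mao, and Yip \cite[Theorems 1.2 and 3.1]{CMY}. Given $k\geq2$, $a_0\geq0$, and $S\subseteq\N$, their hypothesis is the following.\footnote{We follow \cite[Theorem 3.1]{CMY}. The shift by $a_0$ is absent from the definition of $F$ in \cite[Theorem 1.2]{CMY}, but it is needed: for a set of odd numbers the unshifted condition is vacuous.}
\begin{itemize}
\item[(H)] If $B_1,\dots,B_k\subseteq[N]$ and $a_0+\sum_{i\in I}B_i\subseteq S$ for every nonempty $I\subseteq[k]$, then $\min_i|B_i|\leq F$. Arithmetic progressions in $S\cap[a_0,a_0+N]$ have at most $G$ terms.
\end{itemize}
They showed that if $a_0+\Sigma^*(A)\subseteq S\cap[a_0,a_0+N]$, then $|A|\ll kG\log F$ and $|A|\ll_{k,\eps}\max\{F^\eps,G\}$. When $A$ is a set, they obtained
\begin{equation}\label{eq:CMY}
|A|\ll_{k,\eps}\max\{F^\eps,G^{1-\delta}\}
\end{equation}
with $\delta=1/(\lfloor 6k/\eps\rfloor-1)!$, and they asked for $\sqrt G$ in place of $G^{1-\delta}$ \cite[Remark 1.3(3)]{CMY}.

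\subsection{The main theorem}
We answer Question~\ref{q:main} with no assumption on the relative size of $F$ and $G$. For $r\geq1$ and $x\geq2$, put
\[
\lambda(r,x)=\min\Big\{\sqrt r,\ \sqrt{\log x},\ 1+\frac{\log x}{\log 2r}\Big\}.
\]

\begin{thm}\label{thm:main}
Let $k\geq1$ and $F,G\geq\max\{2,k^4\}$, and let $r=\lceil\log F/\log(G/k)\rceil$. Then
\begin{equation}\label{eq:main}
D_k(F,G)\asymp\frac{r}{\lambda(r,G)}\max\big\{G^{1-1/r},\ (k^rF)^{1/(r+1)}\big\},
\end{equation}
where the implied constants are absolute.
\end{thm}

\begin{rem}\label{rem:main}
We spell out what the theorem says for fixed $k$.
\begin{enumerate}[(1)]
\item Splitting $A$ into $k$ parts shows that $D_1\leq D_k<k(D_1+1)$. So for fixed $k$ the order of $D_k(F,G)$ is determined for \emph{all} $F,G\geq2$. For $G\geq3$ and $r=\lceil\log F/\log G\rceil$, it is
\[
D_k(F,G)\asymp_k
\begin{cases}
\sqrt r\,\max\{G^{1-1/r},F^{1/(r+1)}\} & \text{if } r\leq\log G,\\
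G\log F/(\log G)^{3/2} & \text{if } \log G\leq r\leq e^{\sqrt{\log G}},\\
G\log F\,\log\log F/(\log G)^2 & \text{if } e^{\sqrt{\log G}}\leq r\leq G,\\
G\log F/\log G & \text{if } r\geq G.
\end{cases}
\]
When $k^4>\min\{F,G\}$, we determine the dependence on $k$ only up to a factor $O(k)$.
\item The same four bounds hold, and are optimal, under (H). It follows that for $0<\eps<1/2$ the best exponent in \eqref{eq:CMY} is $\delta=1/(\lceil1/\eps\rceil-1)$. Thus $\sqrt G$ is attainable if and only if $\eps\geq1/3$; see Corollary~\ref{cor:H}.
\end{enumerate}
\end{rem}

\subsection{Close pairs in zonotopes}
The factor $\lambda$ comes from convex geometry. For finite $X\subseteq\R^r$, let $Z(X)=\sum_{a\in X}[-a/2,a/2]$ be the zonotope generated by $X$.

\begin{thm}\label{thm:zono}
Every set $X\subseteq\R^r$ of $n\geq2$ points contains distinct $a,b$ such that $t(a-b)\in Z(X)$ for some
\[
t\gg\frac{\lambda(r,n)}{r}\,n^{1+1/r},
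\]
where the implied constant is absolute.
\end{thm}

Each of the three terms in $\lambda$ is needed, as the examples in Section~\ref{sec:lower} show. When $n$ is exponentially large in $r$, the theorem follows by comparing volumes in Lewis position, a standard tool for zonotopes \cite{BLM,Ball}. In the remaining range this is not enough. There we partition $X$ so that the deviation of a point from the mean of its part is subgaussian, and show that this forces the polar of the zonotope to have small Gaussian width on the directions that matter.

\medskip
\textbf{Notation.} Implied constants and $c,C,C_0,\dots$ are positive and absolute unless a subscript on $\ll$ or $\asymp$ says otherwise. We write $[N]=\{1,\dots,N\}$. The Euclidean norm is $|\cdot|$, the order on symmetric matrices is $\preceq$, and $g,g'$ are independent standard Gaussian vectors. Note that $\lambda(r',x')\asymp\lambda(r,x)$ if $r'\asymp r$ and $\log x'\asymp\log x$.

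\textbf{Organization of the paper.} Section~\ref{sec:app} contains two applications. We prove Theorem~\ref{thm:zono} in Section~\ref{sec:zono} and connect subset sums with zonotopes in Section~\ref{sec:transfer}. The upper and lower bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Applications}\label{sec:app}

\subsection{The optimal power saving}

\begin{cor}\label{cor:H}
Assume \textup{(H)}, and let $A\subseteq\N$ be a set with $a_0+\Sigma^*(A)\subseteq S\cap[a_0,a_0+N]$. Then $|A|\ll kD_1(F,G)$, and $|A|=D_1(F,G)$ can occur. For each integer $t\geq2$,
\begin{equation}\label{eq:t}
D_1(F,G)\ll_t\max\{F^{1/(t+1)},G^{1-1/t}\}.
\end{equation}
On the other hand, \eqref{eq:CMY} is false if $\eps<1/t$ and $\delta>1/t$.
\end{cor}

\begin{proof}
We may assume $|A|\geq k$. Split $A$ into $k$ parts of size at least $\lfloor|A|/k\rfloor$. By (H), some part $A'$ has $|\Sigma^*(A')|\leq F$. For $a\in A'$ we have $a+\Sigma(A'\setminus\{a\})\subseteq\Sigma^*(A')$, so $|A'|-1\leq D_1(F,G)$. Conversely, if $A$ attains $D_1(F,G)$, then $S=1+\Sigma(A)$ satisfies (H) with $a_0=1$.

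Now apply Theorem~\ref{thm:main} with $k=1$, so that $G^{r-1}<F\leq G^r$. If $r=t$, then \eqref{eq:t} is immediate. If $r<t$, then $D_1\ll_tG^{r/(r+1)}\leq G^{1-1/t}$. If $r>t$, then $D_1\ll rF^{1/r}\ll_tF^{1/(t+1)}$, since $r\ll\log F$. Finally, for $F=G^{t-1}$ the theorem gives $D_1\gg G^{1-1/t}=F^{1/t}$, which proves the last assertion.
\end{proof}

\subsection{Hilbert cubes in smooth numbers}

\begin{cor}\label{cor:smooth}
Let $K\geq1$ and $y,N\geq2$, and let $t\geq2$ be an integer. If $0\leq a_0\leq N^K$, $A\subseteq[N]$ is a set, and $a_0+\Sigma^*(A)$ consists of $y$-smooth numbers, then
\[
|A|\ll_{K,t}(y\log N)^{1/(t+1)}+y^{1-1/t}.
\]
\end{cor}

\begin{proof}
We use two facts recalled in \cite[Section 7]{CMY}. By Ruzsa's theorem \cite{R92}, if $B_1+B_2\subseteq[M]$ consists of $y$-smooth numbers, then $\min_i|B_i|\ll y\log 2M$. By theorems of Sylvester and Shorey--Tijdeman, an arithmetic progression of $y$-smooth numbers has $O(y)$ terms. So $a_0+\Sigma^*(A)$ is $(2,F,G)$-admissible with $F\ll_Ky\log N$ and $G\ll y$. Hence $|A|-1\leq D_2(F,G)\ll D_1(F,G)$, and \eqref{eq:t} applies.
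\end{proof}

For $y=\log N$ and $t=2$ the bound is $(\log N)^{2/3}$. It replaces the bound $(\log N)^{1-\delta}$, with a small $\delta>0$, of \cite[Theorem 2.13]{CMY}.

\section{Close pairs in zonotopes}\label{sec:zono}

\subsection{Volume estimates}
Let $X$ be a set of $n$ points spanning $\R^r$, and let $Z=Z(X)$. By Lewis's lemma \cite{L78}, after a linear change of coordinates we have $\sum_{a\in X\setminus\{0\}}a\otimes a/|a|=I$. In these coordinates,
\begin{equation}\label{eq:lewis}
\#\{a\in X:|a|\leq2r/n\}\geq n/2,\qquad\max_{z\in Z}|z|\leq\sqrt r/2,\qquad\vol(Z)\geq1.
\end{equation}
Indeed, taking traces gives $\sum|a|=r$, and Cauchy--Schwarz then gives $\sum|\ip a\theta|\leq\sqrt r|\theta|$. For the last estimate (compare \cite{Ball}), sum over the $r$-subsets $J$ of $X\setminus\{0\}$ and use Hadamard's inequality and the Cauchy--Binet formula:
\[
\vol(Z)=\sum_J|\det J|\geq\sum_J\frac{(\det J)^2}{\prod_{a\in J}|a|}=1.
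\]

\begin{lem}\label{lem:dense}
Theorem~\ref{thm:zono} holds with $t\gg n^{1+1/r}/\sqrt r$ if $n\geq C^r$, where $C$ is sufficiently large.
\end{lem}

\begin{proof}
The bound decreases with $r$, so we may assume that $X$ spans $\R^r$ and \eqref{eq:lewis} holds. The ball of radius $3r/n$ has volume at most $(C_0\sqrt r/n)^r$. Put $\eps=3C_0\sqrt r\,n^{-1-1/r}$. If $C\geq3C_0$, then $\eps\leq\sqrt r/n$, so this ball contains at least $n/2$ of the sets $a+\eps Z$. Their total volume exceeds that of the ball. Hence two of them meet, giving $a-b\in2\eps Z$.
\end{proof}

We will also need a version for lattices.

\begin{lem}\label{lem:section}
Let $\Lambda\subseteq\R^r$ be a lattice, and let $X\subseteq\Lambda$ be a set of $n$ points spanning $\R^r$. There is a subspace $W$ of dimension $j\geq0$, spanned by lattice vectors, such that
\[
\frac{\vol_j(Z(X)\cap W)}{\det(\Lambda\cap W)}\geq\frac n2\,(2r)^{-2(r-j)}\Big(\frac{cn}{\sqrt r}\Big)^j.
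\]
For $j=0$ the left side is read as $1$.
\end{lem}

\begin{proof}
Assume \eqref{eq:lewis}, put $R=2r/n$, and start with $W=\R^r$. Suppose the covering radius of $\Lambda\cap W$ exceeds $R$. By Banaszczyk's transference theorem \cite{B93}, its dual lattice has a nonzero vector of length at most $r/(2R)$. This functional takes at most $r+1$ values on the lattice points of any ball of radius $R$. Replace $W$ by its kernel. The largest number of points of $\Lambda\cap W$ in a ball of radius $R$ drops by a factor of at most $r+1$.

When the process stops, the covering radius is at most $R$. Considering Voronoi cells, we get
\[
\frac n2(r+1)^{-(r-j)}\det(\Lambda\cap W)\leq\vol_j\{z\in W:|z|\leq2R\}\leq\Big(\frac{C\sqrt r}{n}\Big)^je^{(r-j)/2},
\]
where we used $(r/j)^j\leq e^{r-j}$. The central section of $Z$ is the largest one parallel to $W$, so \eqref{eq:lewis} gives $1\leq r^{(r-j)/2}\vol_j(Z\cap W)$. Since $(r+1)\sqrt{er}\leq(2r)^2$, the lemma follows.
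\end{proof}

\subsection{A Gaussian width estimate}
Given a finite set $\Theta\subseteq\R^r$ and a matrix $\Gamma\succeq0$, write
\[
\|y\|=\max_{\theta\in\Theta}|\ip y\theta|,\qquad w(\Gamma)=\E\|\Gamma^{1/2}g\|.
\]
The function $w$ is increasing in $\Gamma$. We use four classical facts; see \cite{LT}, \cite{P86}, and \cite{J97}.
\begin{itemize}
\item \emph{Concentration.} If $f$ is $L$-Lipschitz and $q\geq1$, then $\|f(g)-\E f(g)\|_{L^q}\ll L\sqrt q$.
\item \emph{The Maurey--Pisier inequality.} If $R:\R^r\to\R^r$ is smooth and Lipschitz and $\E R(g)=0$, then $\E\|R(g)\|\leq\frac\pi2\E\|R'(g)g'\|$.
\item \emph{Hypercontractivity.} If $f=\sum f_j$ with $f_j$ in the $j$-th Wiener chaos, and $p\geq2$, then $\|f\|_{L^p}^2\leq\sum p^j\|f_j\|_{L^2}^2$.
\item \emph{The dual Sudakov inequality.} Among any $m\geq2$ points in the Euclidean unit ball there are two with $\|\Gamma^{1/2}(y-y')\|\ll w(\Gamma)/\sqrt{\log m}$.
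\end{itemize}

\begin{prop}\label{prop:width}
Let $h\geq e^2$ and $M\geq1$. Let $\xi$ be a finitely supported random vector in $\R^r$ such that $|\xi|\leq1$ and
\begin{equation}\label{eq:subg}
\Pr(\ip\xi v\geq t)\leq e^{1-ht^2}\qquad(|v|=1,\ t>0).
\end{equation}
Suppose $M\,\E\,\xi\otimes\xi+Q=I$ with $Q\succeq0$. If $|\Theta|\leq e^{2h}$ and $M\,\E|\ip\xi\theta|\leq1$ for all $\theta\in\Theta$, then
\[
w(I)\ll1+\frac{\log M}{\sqrt h}+w(Q).
\]
\end{prop}

\begin{proof}
Let $\nu$ be $M$ times the law of $\xi$. Put
\[
p=\log h,\qquad q=\log M+3p,\qquad\sigma=\sqrt{q/h},\qquad\beta=1+\sigma\sqrt q.
\]
Then $\beta\ll1+\log M/\sqrt h$. For $|v|\leq1$, the hypotheses give
\begin{equation}\label{eq:nu}
\int\ip xv^2d\nu\leq1,\qquad\nu\{|\ip xv|>\sigma\}\leq2eh^{-3},\qquad\Big(\int|\ip xv|^qd\nu\Big)^{1/q}\ll\sigma.
\end{equation}
In the spirit of Pisier's estimates for $K$-convexity, we replace $\ip xg$ by a bounded function with the same linear part. Define
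\[
R(y)=\int\big(\ip xy-e^{|x|^2/2}\sin\ip xy\big)\,x\,d\nu(x).
\]
This map is odd, so $\E R(g)=0$. It is $3$-Lipschitz by the first estimate in \eqref{eq:nu}. Since $g-Qg-R(g)=\int e^{|x|^2/2}\sin\ip xg\,x\,d\nu$ has seminorm at most $\sqrt e$, and $Q^2\preceq Q$, we have
\begin{equation}\label{eq:wI}
w(I)\leq\sqrt e+w(Q)+\E\|R(g)\|.
\end{equation}

\emph{Step 1: for $|v|\leq1$, we have $\|\ip v{R(g)}\|_{L^p}\ll\beta$.}
If $\sigma\geq p^{-3}$, then $\beta\geq\sigma^2\sqrt h\geq\sqrt h/p^6\gg\sqrt p$, and concentration suffices. Suppose $\sigma<p^{-3}$. The chaos expansion of $e^{|x|^2/2+i\ip xg}$ is $\sum_ji^jH_j(x)/j!$, where the Wick powers $H_j(x)$ of $\ip xg$ satisfy $\E H_j(x)H_j(x')=j!\ip x{x'}^j$. Only odd $j\geq3$ contribute to $R(g)$. By hypercontractivity,
\[
\|\ip v{R(g)}\|_{L^p}^2\leq\iint\ip vx\ip v{x'}\,\kappa(\ip x{x'})\,d\nu(x)d\nu(x'),\qquad\kappa(t)=\sinh(pt)-pt.
\]
We have $|\kappa(t)|\leq p^3|t|^3\leq t^2$ for $|t|\leq\sigma$, and $|\kappa(t)|\leq h$ for $|t|\leq1$. So \eqref{eq:nu} gives $\int|\kappa(\ip x{x'})|d\nu(x')\ll1$ for all $|x|\leq1$. By Schur's test, the double integral is $O(1)$.

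\emph{Step 2: an auxiliary seminorm.} Define
\[
\cN_z(y)=\Big(\int\ip xz^2|\ip xy|^pd\nu(x)\Big)^{1/p},\qquad\cN(y)=\Big(\int\cN_z(y)^qd\nu(z)\Big)^{1/q}.
\]
For $|z|\leq1$, the measure $\ip xz^2d\nu(x)$ has mass at most $1$ and is dominated by $\nu$. Hence $\E\cN_z(R(g))\ll\beta$ by Step 1, and $\cN_z(y)\ll\sigma|y|$ by \eqref{eq:nu}, as $p\leq q$. Concentration now gives $\|\cN_z(R(g))\|_{L^q}\ll\beta$. Since $M^{1/q}\leq e$, we obtain
\begin{equation}\label{eq:NR}
\E\cN(R(g))\ll\beta.
\end{equation}

\emph{Step 3: for every $y$, we have $\nu\{x:|\ip xy|>e^6\cN(y)+|y|/h\}\leq1/h$.}
We may assume $|y|=1$. Let $U$ be the set in question, let $\tau=e^6\cN(y)+1/h$, and suppose that $u=\nu(U)>1/h$. The Hilbert--Schmidt norm of $\int_Ux\otimes x\,d\nu$ is at least $\int_U\ip xy^2d\nu\geq uh^{-2}$. In other words, $\iint_{U\times U}\ip xz^2d\nu\,d\nu\geq u^2h^{-4}$. Therefore
\[
\frac1u\int_U\cN_z(y)^pd\nu(z)\geq\tau^puh^{-4}\geq\tau^ph^{-5}.
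\]
By Jensen's inequality, $\cN(y)\geq u^{1/q}\tau h^{-5/p}\geq e^{-6}\tau$, which contradicts the definition of $\tau$.

\emph{Step 4: conclusion.} Let $\theta\in\Theta$. Then
\[
|\theta|^2=\int\ip x\theta^2d\nu+|Q^{1/2}\theta|^2\leq|\theta|+\tfrac\pi2w(Q)^2,
\]
so $|\theta|\leq1+2w(Q)$. By Step 3, for every $y$,
\[
|\ip{(I-Q)\theta}y|\leq\int|\ip x\theta||\ip xy|\,d\nu\leq e^6\cN(y)+\frac{(1+|\theta|)|y|}h.
\]
By the Hahn--Banach theorem we can write $(I-Q)\theta=\theta'+\theta''$, where $|\ip{\theta'}y|\leq e^6\cN(y)$ for all $y$ and $|\theta''|\leq2(1+w(Q))/h$. Thus
\[
\|R(g)\|\leq\|QR(g)\|+e^6\cN(R(g))+\max_{\theta\in\Theta}|\ip{\theta''}{R(g)}|.
\]
Given $g$, the vector $QR'(g)g'$ has covariance at most $9Q$. So the first term has mean $O(w(Q))$ by the Maurey--Pisier inequality. The second has mean $O(\beta)$ by \eqref{eq:NR}. The third has mean $O((1+w(Q))/\sqrt h)$, by concentration in $L^h$ and $|\Theta|\leq e^{2h}$. Inserting these bounds in \eqref{eq:wI} completes the proof.
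\end{proof}

\subsection{Proof of Theorem~\ref{thm:zono}}
The value $t=1/2$ always works, so we may assume that $n$ is large and $n\geq2r$. By Lemma~\ref{lem:dense}, we may also assume $n^{1/r}\ll1$. It is therefore enough to prove, for all large $n$ and all $r$, that we can take
\begin{equation}\label{eq:sparse}
t\gg\frac nr\min\Big\{\sqrt h,\frac h{\log2r}\Big\},\qquad h=\log(en).
\end{equation}
This bound decreases with $r$, so assume that $X$ spans $\R^r$.

Let $\alpha$ be a uniformly random element of $X$. The body $K=\frac{2r}nZ(X)$ has support function $r\E|\ip\alpha\theta|$. For each pair $a\neq b$ in $X$, choose $\theta$ with $r\E|\ip\alpha\theta|=1$ such that $\ip{a-b}\theta$ is the norm of $a-b$ with respect to $K$. Let $\Theta$ consist of these at most $n^2$ vectors. Then \eqref{eq:sparse} follows if we find $a\neq b$ with
\begin{equation}\label{eq:goal}
\|a-b\|\ll\frac1{\sqrt h}\Big(1+\frac{\log r}{\sqrt h}\Big).
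\end{equation}

For a partition $\cP$ of $X$, let $H(\cP)$ be its Shannon entropy, and put
\[
x_\cP=\alpha-\E[\alpha\mid\cP],\qquad V(\cP)=r\,\E\,x_\cP\otimes x_\cP.
\]
By Jensen's inequality, $r\E|\ip{x_\cP}\theta|\leq2$ for $\theta\in\Theta$. Call $(\cP,\Gamma)$ a \emph{good pair} if $\Gamma$ is positive definite and $V(\cP)\preceq\Gamma$. The next lemma is an energy increment argument, with a determinant as the energy.

\begin{lem}\label{lem:step}
There are constants $C_1,C_2\geq1$ such that for every good pair $(\cP_0,\Gamma_0)$ and every $L\geq1$, there is a good pair $(\cP,\Gamma)$ with $|\Gamma^{-1/2}x_\cP|\leq\sqrt L$ everywhere, and
\[
H(\cP)\leq H(\cP_0)+\frac{C_1h}L,\qquad w(\Gamma)\leq C_2\sqrt L\Big(1+\frac{\log Lr}{\sqrt h}\Big)+\frac{w(\Gamma_0)}4.
\]
\end{lem}

\begin{proof}
Let $\eta>0$ be a small constant. Choose $\cP$, among all partitions of $X$, to minimize
\[
H(\cP)+\frac h{Lr}\log\det(V(\cP)+\eta\Gamma_0),
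\]
and put $\Gamma=V(\cP)+\eta\Gamma_0$. Comparison with $\cP_0$ gives the entropy bound, with $C_1=\log(1+1/\eta)$.

Let $\xi=(L\Gamma)^{-1/2}x_\cP$. Take $U\subseteq X$ of probability $u>0$, put $y=\E[x_\cP\mid U]$, and refine $\cP$ by $\{U,X\setminus U\}$ to get $\cP'$. Then $H(\cP')\leq H(\cP)+u\log(e/u)$. With $z=\E[x_\cP\mid\cP']$, we have $V(\cP)-V(\cP')=r\E\,z\otimes z\succeq ru\,y\otimes y$. So the logarithm of the determinant drops by at least $ru|\Gamma^{-1/2}y|^2$. By minimality,
\[
h\,\big|\E[\xi\mid U]\big|^2\leq\log(e/u).
\]
Taking $U$ to be a single point gives $|\xi|\leq1$. Taking $U=\{\ip\xi v\geq t\}$ gives \eqref{eq:subg}.

We can now apply Proposition~\ref{prop:width} with $M=Lr$, $Q=\eta\Gamma^{-1/2}\Gamma_0\Gamma^{-1/2}$, and the vectors $\Gamma^{1/2}\theta/(2\sqrt L)$ for $\theta\in\Theta$. Multiplying its conclusion by $2\sqrt L$, we get
\[
w(\Gamma)\ll\sqrt L\Big(1+\frac{\log Lr}{\sqrt h}\Big)+\sqrt\eta\,w(\Gamma_0).
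\]
The implied constant does not depend on $\eta$, so a small enough $\eta$ proves the lemma.
\end{proof}

Start with the trivial partition and any $\Gamma_*$ that makes a good pair with it. Put $L_j=2^{j+2}C_1$, and apply Lemma~\ref{lem:step} with $L=L_J,L_{J-1},\dots,L_0$ in turn. For large $J$, the final pair satisfies $H(\cP)\leq h/2$ and
\[
w(\Gamma)\leq C_2\sum_{j=0}^J4^{-j}\sqrt{L_j}\Big(1+\frac{\log L_jr}{\sqrt h}\Big)+4^{-J-1}w(\Gamma_*)\ll1+\frac{\log r}{\sqrt h}.
\]
Some part of $\cP$ has at least $ne^{-h/2}=\sqrt{n/e}$ points. They lie in a translate of the image of the unit ball under $\sqrt{L_0}\,\Gamma^{1/2}$. The dual Sudakov inequality gives \eqref{eq:goal}, and Theorem~\ref{thm:zono} follows. \qed

\section{From subset sums to zonotopes}\label{sec:transfer}

\subsection{Growth of subset sums}
For $a\neq0$, let $\ell_a(B)$ be the largest $\ell$ such that $\Sigma(B)$ contains a progression $\{x,x+a,\dots,x+\ell a\}$. This is superadditive over disjoint unions. Adding $a$ to $B$ extends every maximal progression of difference $a$ in $\Sigma(B)$ by one term, so
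\begin{equation}\label{eq:growth}
\log\frac{|\Sigma(B\cup\{a\})|}{|\Sigma(B)|}\geq\log\Big(1+\frac1{\ell_a(B)+1}\Big)\geq\frac1{\ell_a(B)+2}.
\end{equation}
This observation is the basis of \cite{S11,DE15,K26}. We first apply it along a random ordering.

\begin{lem}\label{lem:multi}
If $A$ is a multiset of $d\geq2k$ positive integers and $\Sigma(A)$ is $(k,F,G)$-admissible, then $d\leq4G\log F/\log(1+G/(4k))$.
\end{lem}

\begin{proof}
Put $s=\lfloor d/(2k)\rfloor\geq d/(4k)$. Take any $n\geq d/2$ elements of $A$, order them randomly as $a_1,\dots,a_n$, and let $B_i=\{a_1,\dots,a_i\}$. Let $1\leq i<n$. Given $a_{i+1}$, the other elements contain $\lfloor(n-1)/i\rfloor\geq n/(2i)$ disjoint blocks, each distributed as $B_i$. By superadditivity, $\E\,\ell_{a_{i+1}}(B_i)\leq2iG/n$. This also holds for $i=0$. By \eqref{eq:growth} and Jensen's inequality,
\[
\E\log|\Sigma(B_s)|\geq\sum_{i=0}^{s-1}\frac1{2+2iG/n}\geq\frac n{2G}\log\Big(1+\frac{sG}n\Big)\geq\frac d{4G}\log\Big(1+\frac G{4k}\Big).
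\]
We can therefore remove from $A$, one after another, $k$ blocks $B$ of size $s$ with $\log|\Sigma(B)|$ at least this large. One of them has $|\Sigma(B)|\leq F$.
\end{proof}

\subsection{Filling a zonotope}
A set is \emph{dissociated} if its subset sums are distinct. Every element of a set is a $\{0,\pm1\}$-combination of any maximal dissociated subset. As in \cite{CFP}, we approximate a zonotope by subset sums and use reserved elements to correct the rounding errors. Here it is essential that the zonotope does not shrink by a factor depending on the rank.

\begin{prop}\label{prop:fill}
Let $d$ be large and $1\leq m\leq d^{1/10}$. Let $A$ be a set of $d$ positive integers whose dissociated subsets have size at most $m$. Then there are a lattice $\Lambda\subseteq\R^\rho$, a linear map $\phi:\R^\rho\to\R$ with $\phi(\Lambda)\subseteq\Z$, and a set $X\subseteq\Lambda$ spanning $\R^\rho$, with $d/2\leq|X|\leq d$ and $\phi$ injective on $X$, such that:
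\begin{enumerate}[(1)]
\item $\Sigma(A)$ contains a translate of $\phi(Z(X)\cap\Lambda)$;
\item for every $k\geq1$, $\Sigma(A)$ contains a $k$-fold sumset whose summands have size at least $\big(d/(24km^3\log d)\big)^\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $|\Sigma(A)|\leq(2d+1)^m\leq d^{2m}$. Put $T=\lfloor d/(12m^2\log d)\rfloor$, so that $T\geq m+1$. Starting from $B=\emptyset$, add to $B$ an unused element $a$ with $\ell_a(B)<2T$ for as long as there is one. By \eqref{eq:growth}, this stops with $|B|\leq6Tm\log d$. Doing this $m$ times gives disjoint sets $B_1,\dots,B_m$ and a remainder $A'$ with $|A'|\geq d/2$, such that $\ell_a(B_i)\geq2T$ for all $a\in A'$ and all $i$.

Let $\{c_1,\dots,c_s\}$ be a maximal dissociated subset of $A'$, so $s\leq m$. Define $\phi(y)=\sum y_ic_i$ on $\R^s$. Using $B_i$ for the multiples of $c_i$, we find an integer $x_0$ with
\begin{equation}\label{eq:box}
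x_0+\phi([-T,T]^s\cap\Z^s)\subseteq\Sigma(A\setminus A').
\end{equation}
Lift each $a\in A'$ to $\tilde a\in\{0,\pm1\}^s$ with $\phi(\tilde a)=a$, taking the coordinate vectors as the lifts of the $c_i$. Let $W$ be the real span of the vectors $v\in\Z^s\cap\ker\phi$ with $|v|_\infty\leq T/m$. Let $\pi$ be the projection to $\R^s/W\cong\R^\rho$. Then $\phi$ descends to the quotient. Put $\Lambda=\pi(\Z^s)$ and $X=\{\pi(\tilde a):a\in A'\}$.

(1) Let $y_0\in\Z^s$ be a nearest point to $\frac12\sum\tilde a$. If $y\in\Z^s$ and $\pi(y)\in Z(X)$, then
\[
y+\tfrac12\sum\tilde a=\sum t_a\tilde a+z\qquad\text{with } t_a\in[0,1],\ z\in W.
\]
Fixing $z$ and taking a vertex of the polytope of solutions $(t_a)$, we may assume that at most $s$ of the $t_a$ are not integers. Round these to nearest integers. Expand $z$ in a basis of $W$ chosen from the vectors $v$ above, and round its coefficients too. This gives
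\[
y+y_0=\sum\eps_a\tilde a+v+e,
\]
where $\eps_a\in\{0,1\}$, $v\in\Z^s\cap\ker\phi$, and $|e|_\infty\leq(1+m+T)/2\leq T$. Necessarily $e\in\Z^s$. By \eqref{eq:box}, $x_0+\phi(y_0)+\phi(y)\in\Sigma(A)$.

(2) Choose $\rho$ coordinate vectors that are independent modulo $W$. By the definition of $W$, the map $\phi$ is injective on their integer combinations with coefficients in $[0,T/(km)]$. The image $B$ has at least $(T/(km))^\rho$ elements, and by \eqref{eq:box} a translate of the $k$-fold sum $B+\cdots+B$ lies in $\Sigma(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the upper bound}\label{sec:upper}

Let $\Psi$ be the right side of \eqref{eq:main}, and write $\lambda=\lambda(r,G)$. Let $A$ be a set of $d$ positive integers such that $\Sigma(A)$ is $(k,F,G)$-admissible. We must show that $d\ll\Psi$.

\subsection{Reductions}
A progression with $kF+1$ terms is a $k$-fold sumset with summands of size $F+1$. So if $r=1$ we may replace $G$ by $kF$, which changes $\Psi$ by a bounded factor. Then $\Psi\geq\sqrt G$ in all cases. We may assume that $d$ is large and $d\geq\Psi$, so that
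\begin{equation}\label{eq:d}
d\geq\sqrt G\geq k^2,\qquad d\geq G^{1-1/r}.
\end{equation}
Since $G/k\geq2$, Lemma~\ref{lem:multi} gives $d\ll rG$. If $r\geq d^{1/100}$, then $\lambda\ll1$ and $G^{1/r}\ll1$, so $d\ll\Psi$. Assume from now on that $r<d^{1/100}$. Then $\log G\asymp\log d$.

Put $m=\lfloor\log_2F\rfloor+1$, so $m\ll r\log d$ and $m\leq d^{1/50}$. Since $2^m>F$, the set $A$ does not contain $k$ disjoint dissociated sets of size $m$. After removing fewer than $km\leq d/2$ elements, we can thus apply Proposition~\ref{prop:fill}. We obtain $\rho$, $\Lambda$, $\phi$, and $X$, with $n=|X|\asymp d$. Write $Z=Z(X)$.

By part (2) of the proposition and \eqref{eq:d},
\[
\rho\log\frac{d}{48km^3\log d}\leq\log F\leq r\log\frac Gk\leq r\log\frac dk+\log G\leq(r+4)\log\frac dk.
\]
As $d/k\geq\sqrt d$ and $48m^3\log d\leq d^{1/4}$, it follows that
\begin{equation}\label{eq:rank}
\rho\leq r+O\Big(1+\frac{r\log(r\log d)}{\log d}\Big).
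\end{equation}

We will use the following observation. Suppose $\Sigma(A)$ contains a translate of $\phi(\gamma Z\cap\Lambda)$, as it does for $\gamma=1$. Then
\begin{equation}\label{eq:chord}
v\in\Lambda,\quad\phi(v)\neq0,\quad tv\in Z\qquad\Longrightarrow\qquad G\geq\gamma t.
\end{equation}
This applies to differences of distinct elements of $X$, since $\phi$ is injective on $X$.

\subsection{The case $r\geq\sqrt{\log d}$}
Put $\rho'=\max\{\rho,r\}$. By \eqref{eq:rank}, $\rho'\asymp r$ and
\[
\Big(\frac1r-\frac1{\rho'}\Big)\log d\ll\frac{\log d}{r^2}+\frac{\log(r\log d)}r\ll1.
\]
Theorem~\ref{thm:zono} in $\R^{\rho'}$ and \eqref{eq:chord} give $G\gg\lambda d^{1+1/r}/r$. Since $d^{1/r}\geq G^{1/r-1/r^2}\gg G^{1/r}$, we get $d\ll(r/\lambda)G^{1-1/r}\leq\Psi$.

\subsection{The case $r<\sqrt{\log d}$}
Now \eqref{eq:rank} gives $\rho\leq r+O(1)$. As $\lambda\leq\sqrt r$, it suffices to prove one of the following:
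\begin{equation}\label{eq:alt}
\text{(i) } r\geq2\text{ and }G\gg\frac{d^{1+1/(r-1)}}{\sqrt r};\qquad\text{(ii) } F\geq n\Big(\frac{cn}{k\sqrt r}\Big)^r.
\end{equation}

We first use the usual rank reduction for improper progressions. Start with $\gamma=1$. If $\rho\geq r$ and there is a nonzero $v\in\gamma Z\cap\Lambda$ with $\phi(v)=0$, project everything along $v$ and halve $\gamma$. Rounding the coefficient of $v$ shows that each lattice point of the new $\gamma Z$ lifts to a lattice point of the old $\gamma Z$. So $\Sigma(A)$ still contains a translate of $\phi(\gamma Z\cap\Lambda)$, and $X$ remains a spanning set of $n$ points on which $\phi$ is injective. The process stops after $O(1)$ steps, with $\gamma\gg1$.

If it stops with $\rho\leq r-1$, then $r\geq2$, and Theorem~\ref{thm:zono} in $\R^{r-1}$ and \eqref{eq:chord} give (i). Otherwise $r\leq\rho\leq r+O(1)$, and $\phi$ vanishes at no nonzero point of $\gamma Z\cap\Lambda$. Lemma~\ref{lem:section} gives a subspace $W$ of dimension $j$ with
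\[
V:=\frac{\vol_j(Z\cap W)}{\det(\Lambda\cap W)}\geq n_0(2\rho)^{2j}\Big(\frac{cn}{\sqrt\rho}\Big)^j,\qquad n_0=\frac n2(2\rho)^{-2\rho}.
\]
Since $\rho\ll\sqrt{\log d}$, we have $n_0>1$, and hence $j\geq1$.

Suppose $j\leq r-1$. Then
\[
V^{1/j}\gg n_0^{1/(r-1)}(2\rho)^2\frac n{\sqrt r}\gg\frac{n^{1+1/(r-1)}}{\sqrt r},
\]
because $\rho-r=O(1)$. By Minkowski's theorem there is a nonzero $v\in\Lambda$ with $tv\in Z$, where $t=V^{1/j}/2$. As $d$ is large, $t\geq1/\gamma$, so $\phi(v)\neq0$. Now \eqref{eq:chord} gives (i).

Suppose $j\geq r$. Then $(2\rho)^{2(\rho-j)}=e^{O(j)}$, so $V\geq n(c'n/\sqrt r)^j$. The map $\phi$ is injective on $\frac\gamma{2k}Z\cap\Lambda$. If $B$ is the image, then a translate of the $k$-fold sum of $B$ lies in $\Sigma(A)$, so $|B|\leq F$. By van der Corput's theorem \cite{GL}, a symmetric convex body $K\subseteq\R^j$ contains at least $2^{-j}\vol(K)/\det\Lambda'$ points of any lattice $\Lambda'$. Hence
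\[
F\geq\Big(\frac\gamma{4k}\Big)^jV\geq n\Big(\frac{\gamma c'n}{4k\sqrt r}\Big)^j.
\]
The last fraction exceeds $1$ because $k\leq\sqrt d$. This gives (ii) and proves the upper bound. \qed

\section{Proof of Theorem~\ref{thm:main}: the lower bound}\label{sec:lower}

For bounded rank, boxes in $\Z^\rho$ are extremal, as in \cite{SV06}. As the rank grows they lose a factor $\sqrt\rho$, which we recover by using a lattice without short vectors. For very large rank we use $0$--$1$ vectors of fixed weight, which extends Korsky's use of weight two \cite{K26}.

\begin{lem}\label{lem:constr}
There is a constant $x_0$ such that the following holds. For all $\rho\geq1$ and $x\geq x_0$, there are a lattice $\Lambda$ of rank at most $\rho$ and a set $X\subseteq\Lambda\setminus\{0\}$ with
\[
|X|\gg\frac{\rho\,x^{\rho/(\rho+1)}}{\lambda(\rho,x)},
\]
such that $xv\notin2Z(X)$ for all nonzero $v\in\Lambda$.
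\end{lem}

\begin{proof}
Suppose first that $\rho\leq\log x$. By the Minkowski--Hlawka theorem \cite{GL}, there is a lattice $\Lambda\subseteq\R^\rho$ of determinant $1$ whose nonzero vectors have length $\gg\sqrt\rho$. Let $n=\lfloor c(\sqrt\rho\,x)^{\rho/(\rho+1)}\rfloor$ with $c$ small. Then $n\geq\rho^2$ if $x_0$ is large. Put $s=(20n)^{1/\rho}$, and choose $a_1,\dots,a_n\in\Lambda$ independently, with probabilities proportional to $e^{-|a|^2/(2s^2)}$.

By Poisson summation, as in \cite{B93}, the sum $\sum_{a\in\Lambda}e^{-|a-y|^2/(2s^2)}$ is largest at $y=0$, where it is at least $s^\rho$. So each point has probability at most $1/(20n)$, and $\E e^{\ip{a_i}\theta}\leq e^{s^2|\theta|^2/2}$. In particular, $\E\,a_i\otimes a_i\preceq s^2I$ and $\E|a_i|^4\ll\rho^2s^4$. Estimating the deviation from the mean in Hilbert--Schmidt norm, we get
\[
\E\Big\|\sum a_i\otimes a_i\Big\|_{\mathrm{op}}\leq ns^2+(n\E|a_1|^4)^{1/2}\ll ns^2.
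\]
The expected number of $i$ with $a_i\in\{0,a_1,\dots,a_{i-1}\}$ is at most $n/20$. By Markov's inequality and Cauchy--Schwarz, there is a set $X$ of at least $n/2$ nonzero lattice points with $\sum_{a\in X}|\ip a\theta|\ll ns|\theta|$ for all $\theta$. Then $2Z(X)$ lies in a ball of radius $O(ns)=O(c\sqrt\rho\,x)$. For small $c$, this set has the required property, and $|X|\gg\sqrt\rho\,x^{\rho/(\rho+1)}$.

If $\rho>\log x$, put $\rho_0=\lfloor\log x\rfloor$ and place $\lfloor\rho/\rho_0\rfloor$ copies of the example of rank $\rho_0$ in orthogonal subspaces. The zonotope is the product of the zonotopes, so the property is preserved, and $|X|\gg\rho x/\sqrt{\log x}$.

It remains to treat the case where $\lambda=\lambda(\rho,x)$ equals $1+\log x/\log2\rho$. Then $\lambda\leq\sqrt\rho$ forces $\rho$ to be large. Put $s=\lceil4\lambda\rceil$, so $s\leq\rho^{2/3}$ and $s\leq x/2$. The number of vectors of weight $s$ in $\{0,1\}^\rho$ is
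\[
\binom\rho s\geq\rho^{s/3}\geq(2\rho)^\lambda=2\rho x.
\]
Split them into orbits under cyclic shifts. Each orbit sums to a vector whose coordinates are all equal and at most $s$. So some union $X$ of orbits sums to a vector with all coordinates in $[x-s,x)$. Then $2Z(X)\subseteq(-x,x)^\rho$ and $|X|\geq\rho(x-s)/s\gg\rho x/\lambda$, and we take $\Lambda=\Z^\rho$.
\end{proof}

\begin{lem}\label{lem:model}
Let $X$ be as in Lemma~\ref{lem:constr}. If $x+1\leq G$ and $(1+x/k)^\rho\leq F$, then $D_k(F,G)\geq|X|/2$.
\end{lem}

\begin{proof}
Passing to the span of $X$, we may assume that it is $\R^\rho$. The set $\Sigma(X)$ lies in a translate of $Z=Z(X)$, so its arithmetic progressions have fewer than $x+1$ terms. Suppose $B_1+\cdots+B_k\subseteq\Sigma(X)$ with nonempty $B_i\subseteq\Lambda$. The lattice translates of $Z/x$ are disjoint, and $\sum_i(B_i+Z/x)$ lies in a translate of $(1+k/x)Z$. By the Brunn--Minkowski inequality, $\sum_i|B_i|^{1/\rho}\leq x+k$. Hence $\min_i|B_i|\leq F$.

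Choose a homomorphism $\phi:\Lambda\to\Z$ that is injective on $\Sigma(X)+\Sigma(X)$. It is a Freiman $2$-isomorphism on $\Sigma(X)$, so progressions in the image lift to progressions. Sumsets lift as well: the map $(b_1,\dots,b_k)\mapsto\phi^{-1}(b_1+\cdots+b_k)\in\Sigma(X)$ has vanishing mixed second differences, so it is a sum of injective functions of one variable each. Thus $\phi(\Sigma(X))$ is $(k,F,G)$-admissible. The set $A=\{|\phi(a)|:a\in X\}\subseteq\N$ has at least $|X|/2$ elements, and $\Sigma(A)$ lies in a translate of $\phi(\Sigma(X))$.
\end{proof}

To finish the proof of Theorem~\ref{thm:main}, we apply the two lemmas with
\[
(\rho,x)=(r-1,\ G-k)\qquad\text{and}\qquad(\rho,x)=\big(r,\ k(F^{1/r}-1)\big),
\]
omitting the first choice when $r=1$. Both satisfy the conditions of Lemma~\ref{lem:model}, because $(G/k)^{r-1}<F\leq(G/k)^r$. Since $G/k\geq2$ and $F^{1/r}\geq\sqrt2$, we have $x\gg G$ in the first case and $x\gg kF^{1/r}$ in the second. In both cases $\lambda(\rho,x)\ll\lambda(r,G)$. So, provided $x\geq x_0$, the two choices give the two terms of \eqref{eq:main}.

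If $x<x_0$ for either choice, the corresponding term of \eqref{eq:main} is $O(r)$. In that case take $A=\{1,3,\dots,3^{j-1}\}$ with $j=\lfloor\log_2F\rfloor\gg r$. It has at most $F$ subset sums, and they contain no progression with three terms. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ball} K.~Ball. Shadows of convex bodies. \emph{Trans. Amer. Math. Soc.}, 327:891--901, 1991.

\bibitem{B93} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.}, 296:625--635, 1993.

\bibitem{BLM} J.~Bourgain, J.~Lindenstrauss, and V.~Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.}, 162:73--141, 1989.

\bibitem{CDK} R.~Carpenter, C.~Defant, and N.~Kravitz. Sets with few subset sums. arXiv:2605.05498, 2026.

\bibitem{CFP} D.~Conlon, J.~Fox, and H.~T. Pham. Homogeneous structures in subset sums and non-averaging sets. arXiv:2311.01416, 2023.

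\bibitem{CMY} E.~Croot, J.~Mao, and C.~H. Yip. Hilbert cubes in sets with arithmetic properties. arXiv:2603.14654, 2026.

\bibitem{DE15} R.~Dietmann and C.~Elsholtz. Hilbert cubes in arithmetic sets. \emph{Rev. Mat. Iberoam.}, 31:1477--1498, 2015.

\bibitem{ES92} P.~Erd\H os and A.~S\'ark\"ozy. Arithmetic progressions in subset sums. \emph{Discrete Math.}, 102:249--264, 1992.

\bibitem{GL} P.~M. Gruber and C.~G. Lekkerkerker. \emph{Geometry of Numbers}. North-Holland, second edition, 1987.

\bibitem{J97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{K26} S.~Korsky. Arithmetic progression-free subset-sum sets. arXiv:2606.24139, 2026.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{L78} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.}, 63:207--212, 1978.

\bibitem{P86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

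\bibitem{R92} I.~Z. Ruzsa. Large prime factors of sums. \emph{Studia Sci. Math. Hungar.}, 27:463--470, 1992.

\bibitem{S11} T.~Schoen. Arithmetic progressions in sums of subsets of sparse sets. \emph{Acta Arith.}, 147:283--289, 2011.

\bibitem{SV06} E.~Szemer\'edi and V.~Vu. Long arithmetic progressions in sumsets: thresholds and bounds. \emph{J. Amer. Math. Soc.}, 19:119--169, 2006.

\end{thebibliography}

\end{document}
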